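\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thstar}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\GM{\overline{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\mm{\mathbf{m}}
\newcommand\II{\mathbf{I}}
\newcommand\shP{\#\mathrm{P}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\exc}{exc}

\subjclass[2020]{primary: 62R01, 14N10, 68Q17; secondary: 14C17, 14M27, 14Q15}

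\begin{document}
\title[ML-degree, characteristic numbers and complexity]{Maximum likelihood degree, characteristic numbers of quadrics and their complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the maximum likelihood (ML) degrees of general linear concentration models through one Pfaffian, and compute them in time polynomial in the number of digits of the input and the output. More generally, we give a formula for all of Schubert's characteristic numbers of quadrics in $n$ variables. Those involving $k$ kinds of tangency conditions can be computed in time $n^{O(k)}$. For every $\epsilon>0$, computing those with $k\leq n^\epsilon$ is $\shP$-hard.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the cost of intersecting divisors on the variety of complete quadrics. We are guided by two questions, one from algebraic statistics and one from enumerative geometry.
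\begin{itemize}[leftmargin=*]
\item {\it How hard is it to compute the ML-degree $\phi(n,a)$ of a general $a$-dimensional linear concentration model on $n$ variables?}
\item {\it How hard is it to compute the number $\nu(m_1,\dots,m_{n-1})$ of smooth quadrics in $\PP^{n-1}$ tangent, for each $i$, to $m_i$ general linear spaces of dimension $i-1$?}
\end{itemize}
The first is the case of the second in which only points and hyperplanes occur.

Micha{\l}ek, Monin and Wi\'sniewski \cite{MMW} wrote $\phi(n,a)$ as a sum over the torus fixed points of the variety of complete quadrics, of which there are at least $n!$. They asked to which complexity class the computation of $\phi(n,a)$ belongs. Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite{MMMSV}, building on \cite{BR}, obtained a sum over subsets of an $n$-element set. In the middle range of $a$ it still has exponentially many terms. Our first result answers the question.

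\begin{thstar}[Corollary \ref{cor:ML} and Theorem \ref{thm:MLtime}]
For $0\leq i<j<n$ put
\[
M_{ij}=\bigl(1-(-t)^{i+j+2}\bigr)\sum_{l=i+1}^{j}\binom{i+j}{l}+2^{i+j}\bigl((-t)^{j+1}-(-t)^{i+1}\bigr).
\]
If $n$ is odd, add a column $M_{in}=2^i(1-(-t)^{i+1})$. The resulting skew-symmetric matrix satisfies
\[
\Pf M=(1+t)\sum_a\phi(n,a)\,t^{a-1}.
\]
The number $\phi(n,a)$ can be computed in time polynomial in the number of binary digits of $n$, $a$ and $\phi(n,a)$. In particular, it can be computed in time polynomial in $n$.
\end{thstar}

Most of the article concerns the extent to which this remains true for the other characteristic numbers $\nu(\mm)$. Let $k(\mm)$ be the number of nonzero entries of $\mm=(m_1,\dots,m_{n-1})$.

\begin{thstar}[Theorems \ref{thm:formula}, \ref{thm:alg} and \ref{thm:hard}]
Every characteristic number $\nu(\mm)$ is an explicit sum of integers indexed by ordered set partitions. Moreover:
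\begin{enumerate}[leftmargin=*]
\item it can be computed in time $n^{O(k(\mm))}$, and also in time $3^nn^{O(1)}$;
\item for every $\epsilon>0$, computing $\nu(\mm)$ on inputs with $k(\mm)\leq n^\epsilon$ is $\shP$-hard. More precisely, it is polynomial-time equivalent to computing the permanent.
\end{enumerate}
\end{thstar}

The two parts locate the threshold. For $k(\mm)=n^{o(1)}$ part (1) gives running time $2^{n^{o(1)}}$, so part (2) cannot extend to that range unless the permanent can be computed in subexponential time.

Characteristic numbers of quadrics go back to Schubert \cite{Sch}. De Concini and Procesi \cite{DP} gave a recursive algorithm for them, and Brion \cite{Br} an integral formula, which is our starting point. Laksov, Lascoux and Thorup \cite{LLT} proved closed formulas of Giambelli type under inequalities on the $m_i$. We refer to \cite{DMS} for a survey. For the permutohedral variety the corresponding numbers are the mixed Eulerian numbers, see \cite{Po,LMW}. Hardness has been studied for the structure constants of Grassmannians and flag varieties \cite{Na,Sand}. We know of no earlier hardness result for characteristic numbers of quadrics.

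Section \ref{sec:back} fixes notation and collects known results. In Section \ref{sec:pf} we take the Laplace transform of Brion's integral on each boundary stratum, and obtain all our formulas from it. Section \ref{sec:hard} proves hardness. There we choose $\mm$ so that, modulo a prime, a single stratum contributes and its contribution is a signed count of permutations. Section \ref{sec:alg} contains the algorithms.

All varieties are complex, and $[n]=\{0,\dots,n-1\}$. Time is measured in bit operations, and reductions are polynomial-time Turing reductions.

\section{Maximum likelihood degree and characteristic numbers}\label{sec:back}
Let $V=\CC^n$ with $n\geq2$. The variety of complete quadrics $\GM$ is the closure of the image of the invertible symmetric matrices under the map
\[
A\longmapsto\bigl([A],[{\textstyle\bigwedge^2}A],\dots,[{\textstyle\bigwedge^{n-1}}A]\bigr)\in\prod_{i=1}^{n-1}\PP\bigl(S^2{\textstyle\bigwedge^i}V\bigr).
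\]
It is smooth of dimension $N=\binom{n+1}{2}-1$. Let $L_i$ be the pull-back of the hyperplane class of the $i$-th factor. It expresses tangency to a linear space of dimension $i-1$.

\begin{defi}
For nonnegative integers $m_1,\dots,m_{n-1}$ with sum $N$, the \emph{characteristic number} is $\nu(\mm)=\int_{\GM}L_1^{m_1}\cdots L_{n-1}^{m_{n-1}}$. We also put $m_n=0$.
\end{defi}

A linear concentration model consists of the Gaussian distributions whose inverse covariance matrix lies in a fixed linear space $\Lambda$ of symmetric matrices. Its ML-degree is the number of complex critical points of the likelihood function for general data. For general $\Lambda$ of dimension $a$, where $1\leq a\leq N+1$, it equals
\begin{equation}\label{eq:phi}
\phi(n,a)=\int_{\GM}L_1^{N+1-a}L_{n-1}^{a-1},
\end{equation}
see \cite{SU,MMW}. We have $\phi(n,a)=\phi(n,N+2-a)$, and $1\leq\phi(n,a)\leq(n-1)^{a-1}$ by B\'ezout's theorem. The sequence is log-concave in $a$ by the Khovanskii--Teissier inequalities. Hence it is nondecreasing for $a\leq(N+2)/2$.

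Let $M$ be a skew-symmetric matrix and $g$ a vector of the same size. We write $\Pf(M,g)$ for $\Pf M$ if the size is even, and for $\Pf\left(\begin{smallmatrix}M&g\\-g^\top&0\end{smallmatrix}\right)$ if it is odd.

\begin{defi}
Let $(\psi_{ij})_{i,j\geq0}$ be the skew-symmetric matrix with $\psi_{ij}=\sum_{l=i+1}^j\binom{i+j}{l}$ for $i<j$. For a finite set $I\subset\ZZ_{\geq0}$, the \emph{Lascoux coefficient} and the \emph{weight} of $I$ are
\[
\psi_I=\Pf\bigl((\psi_{ij})_{i,j\in I},(2^i)_{i\in I}\bigr),\qquad w(I)=\sum_{i\in I}(i+1).
\]
\end{defi}
The $\psi_I$ are positive integers \cite{LLT,Pr}; see also \eqref{eq:psiint} below. The relations $\psi_{ij}=\psi_{i-1,j}+\psi_{i,j-1}$ for $i,j\geq1$ and $\psi_{0j}=2^j-1$ give
\begin{equation}\label{eq:gf}
\sum_{i,j\geq0}\psi_{ij}s^it^j=\frac{t-s}{(1-2s)(1-2t)(1-s-t)}.
\end{equation}

The following results are the closest to ours. We use them only in Theorem \ref{thm:MLtime}.
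\begin{thm}[{\cite[Sections 3 and 4]{MMMSV}}, using \cite{BR}]\label{thm:known}
Put $\phi(1,1)=1$, and $\phi(n,a)=0$ for $a>\binom{n+1}{2}$.
\begin{enumerate}[leftmargin=*]
\item We have $n\,\phi(n,a)=\sum|I|\,\psi_I\psi_{[n]\setminus I}$, where the sum is over $I\subset[n]$ with $w(I)=a$.
\item For fixed $a$, the function $\phi(n,a)$ is a polynomial in $n\geq1$.
\end{enumerate}
\end{thm}

\section{Complete quadrics and Pfaffians}\label{sec:pf}

\subsection{Set-up and the volume formula}
Put $L_0=L_n=0$ and
\[
\xi_i=L_i-L_{i-1}\quad(1\leq i\leq n),\qquad S_j=\xi_j-\xi_{j+1}\quad(1\leq j<n).
\]
The $S_j$ are the classes of the boundary divisors of $\GM$. For $\lambda\in\RR^n$ let
\[
D(\lambda)=\sum_i\lambda_i\xi_i=\sum_{i<n}(\lambda_i-\lambda_{i+1})L_i.
\]

A set of \emph{cuts} $J=\{j_1<\dots<j_{\ell-1}\}\subset\{1,\dots,n-1\}$ divides the positions $1,\dots,n$ into $\ell$ consecutive \emph{blocks}. With $j_0=0$ and $j_\ell=n$, the $b$-th block has size $n_b=j_b-j_{b-1}$. We put
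\[
S_J=\prod_{j\in J}S_j,\qquad\alpha_b=\xi_{j_{b-1}+1},\qquad\beta_b=\xi_{j_b},\qquad\gamma_b=L_{j_b}-L_{j_{b-1}}.
\]

For $y,\lambda\in\RR^n$ write $Y_j=y_1+\dots+y_j$ and $\Lambda_j=\lambda_1+\dots+\lambda_j$. If $\lambda$ is weakly decreasing on each block, let $P_J(\lambda)$ be the polytope given by
\[
Y_j=\Lambda_j\ \text{ for }j\in J\cup\{n\},\qquad Y_j\leq\Lambda_j\ \text{ and }\ y_j\geq y_{j+1}\ \text{ for }j\notin J\cup\{n\}.
\]
It is a product of one polytope for each block, and it carries the measure $\prod_{j\notin J\cup\{n\}}dY_j$. Finally, let $f_i(y)=(2y)^i/i!$, with $f_i=0$ for $i<0$, and
\[
\Delta(y)=\prod_{i<j}\frac{2(y_i-y_j)}{j-i}=\det\bigl(f_{n-j}(y_i)\bigr)_{1\leq i,j\leq n}.
\]

Our geometric input is a theorem of De Concini and Procesi \cite[Theorem 8.3]{DP}. For weakly decreasing $\lambda\in\ZZ^n$, the space $H^0(\GM,D(\lambda))$ is, up to duality, the direct sum of the irreducible $SL(V)$-modules of highest weights $2\mu$, where $\mu$ runs over $P_\emptyset(\lambda)\cap\ZZ^n$. The case $J=\emptyset$ of the next lemma is Brion's formula \cite{Br}.

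\begin{lemma}\label{lem:volume}
If $\lambda$ is weakly decreasing on each block of $J$, then
\[
\int_{\GM}S_J\,e^{D(\lambda)}=\int_{P_J(\lambda)}\Delta.
\]
\end{lemma}
\begin{proof}
Let first $J=\emptyset$, and let $\lambda$ be integral and strictly decreasing, so that $D(\lambda)$ is ample. The left side is $\lim_{t\to\infty}t^{-N}h^0(D(t\lambda))$. By the theorem above and Weyl's dimension formula, this is a limit of Riemann sums for the right side. Homogeneity and continuity extend the equality to all strictly decreasing $\lambda$.

For such $\lambda$ we now induct on $|J|$. Let $j\notin J\cup\{n\}$ and differentiate with respect to $\Lambda_j$. Since $D(\lambda)=\sum_{j<n}\Lambda_jS_j+\Lambda_n\xi_n$, the integrand on the left is multiplied by $S_j$. On the right we get the integral over the facet $Y_j=\Lambda_j$. On this facet the conditions $Y_{j\pm1}\leq\Lambda_{j\pm1}$ imply $y_j\geq\lambda_j>\lambda_{j+1}\geq y_{j+1}$. Thus the facet is $P_{J\cup\{j\}}(\lambda)$.

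Finally, adding a constant $z_b$ to $\lambda$ on the $b$-th block translates $P_J(\lambda)$, so both sides are polynomials in $z_1,\dots,z_\ell$. The equality therefore holds whenever $\lambda$ is strictly decreasing on each block. The general case follows by continuity.
\end{proof}

\subsection{A Pfaffian for every boundary stratum}
For $u>0>v$ let $\rho_{u,v}(y)$ be $e^{-y/u}$ if $y\geq0$, and $e^{-y/v}$ if $y<0$. We study the polynomial
\[
G_J=\int_{\GM}S_J\prod_{b=1}^{\ell}\frac{(u_b-v_b)\,e^{z_b\gamma_b}}{(1-u_b\alpha_b)(1-v_b\beta_b)}
\]
in the $3\ell$ variables $u_b,v_b,z_b$.

\begin{prop}\label{prop:laplace}
Let $C_J\subset\RR^n$ be the cone of vectors that are weakly decreasing on each block, and let $b(i)$ be the block containing $i$. For $u_b>0>v_b$ we have
\[
G_J=\int_{C_J}\Delta(y)\prod_{i=1}^n\rho_{u_{b(i)},v_{b(i)}}(y_i-z_{b(i)})\,dy.
\]
\end{prop}
\begin{proof}
Take $x_b,x_b'\geq0$. On the $b$-th block let $\lambda$ be the constant $z_b$, with $x_b$ added to the first entry and $x'_b$ subtracted from the last. Then $D(\lambda)=\sum_b(z_b\gamma_b+x_b\alpha_b-x_b'\beta_b)$. Multiply the equality of Lemma \ref{lem:volume} by $\prod_be^{-x_b/u_b+x_b'/v_b}$ and integrate over all $x_b,x_b'\geq0$. We describe the effect on one block and omit the index $b$.

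On the left we obtain the factor
\[
\frac{u|v|\,e^{z\gamma}}{(1-u\alpha)(1-v\beta)}.
\]
On the right, let $y^+$ and $y^-$ be the sums of the positive and of the negative parts of the numbers $y_i-z$ in the block. The polytope of the block consists of the weakly decreasing vectors with $y^+-y^-=x-x'$ and $y^+\leq x$. Hence $x=y^++\tau$ and $x'=y^-+\tau$ with $\tau\geq0$, and the measure becomes $dy\,d\tau$. Integration over $\tau$ gives the factor
\[
\frac{u|v|}{u-v}\,e^{-y^+/u+y^-/v}=\frac{u|v|}{u-v}\prod_i\rho_{u,v}(y_i-z).
\]
Comparing the two sides proves the claim.
\end{proof}

We recall de Bruijn's formula \cite{dB}. Let $\omega$ be a measure without atoms on $\RR$, and let $h_1,\dots,h_r$ be integrable functions. Then
\begin{gather*}
\int_{x_1<\dots<x_r}\det\bigl(h_i(x_j)\bigr)\,d\omega^r=\Pf(M,g),\quad\text{where}\\
M_{ij}=\iint_{x<y}\bigl(h_i(x)h_j(y)-h_j(x)h_i(y)\bigr)\,d\omega^2,\qquad g_i=\int h_i\,d\omega.
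\end{gather*}
For the functions $f_i$ and the measure $e^{-y/u}dy$ on $y>0$, the entries are $u^{i+j+2}\psi_{ij}$ and $2^iu^{i+1}$. To see this, rescale to $u=1$, integrate $\sum_if_i(y)s^i=e^{2sy}$ and compare with \eqref{eq:gf}. So for $I=\{i_1>\dots>i_r\}$ we have
\begin{equation}\label{eq:psiint}
\int_{y_1>\dots>y_r>0}\det\bigl(f_{i_j}(y_l)\bigr)e^{-(y_1+\dots+y_r)/u}\,dy=\psi_I\,u^{w(I)}.
\end{equation}
For the measure $\rho_{u,v}(y)dy$ we split the integrals according to the signs of $x$ and $y$. The entries become
\begin{equation}\label{eq:M}
\begin{aligned}
M_{ij}(u,v)&=(u^{i+j+2}-v^{i+j+2})\,\psi_{ij}+2^{i+j}(u^{i+1}v^{j+1}-u^{j+1}v^{i+1}),\\
g_i(u,v)&=2^i(u^{i+1}-v^{i+1}).
\end{aligned}
\end{equation}
We index $M(u,v)$ and $g(u,v)$ by $[n]$, and put $\Theta(z)=(f_{i-j}(z))_{i,j\in[n]}$.

\begin{thm}\label{thm:master}
Let $g^{(b)}=s_b\,\Theta(z_b)\,g(u_b,v_b)$, where $s_1,\dots,s_\ell$ are new variables. Then $G_J$ is the coefficient of $s_1^{n_1}\cdots s_\ell^{n_\ell}$ in
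\[
\Pf\Bigl(\sum_bs_b^2\,\Theta(z_b)M(u_b,v_b)\Theta(z_b)^\top+\sum_{b>c}\bigl(g^{(b)}g^{(c)\top}-g^{(c)}g^{(b)\top}\bigr),\ \sum_bg^{(b)}\Bigr).
\]
\end{thm}
\begin{proof}
Take $\ell$ copies of $\RR$, ordered so that the $b$-th lies below the $c$-th when $b>c$. We may view them as disjoint intervals of one line. Give the $b$-th copy the measure $s_b\rho_{u_b,v_b}(y-z_b)dy$, and apply de Bruijn's formula to $f_0,\dots,f_{n-1}$. Since $f_i(z+y)=\sum_jf_{i-j}(z)f_j(y)$, the result is the displayed Pfaffian. The configurations with $n_b$ points on the $b$-th copy contribute $\prod_bs_b^{n_b}$ times the integral in Proposition \ref{prop:laplace}.
\end{proof}

\begin{cor}\label{cor:ML}
We have $(1+t)\sum_a\phi(n,a)t^{a-1}=\Pf\bigl(M(1,-t),g(1,-t)\bigr)$.
\end{cor}
\begin{proof}
Take $J=\emptyset$ and $(u_1,v_1,z_1)=(1,-t,0)$. Then $\alpha_1=L_1$ and $\beta_1=-L_{n-1}$, so \eqref{eq:phi} applies.
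\end{proof}

\begin{rem}
This special case can also be deduced from the formula of \cite{BR} for the algebraic degree of semidefinite programming. One uses $L_1+L_{n-1}=\sum_jS_j$ and the expansion of the Pfaffian of a sum \cite{St}.
\end{rem}

\begin{ex}
For $n=3$ we have $g=(1+t,\,2-2t^2,\,4+4t^3)$ and
\[
M_{01}=1+2t+2t^2+t^3,\quad M_{02}=3+4t-4t^3-3t^4,\quad M_{12}=3-8t^2-8t^3+3t^5.
\]
Then $M_{01}g_2-M_{02}g_1+M_{12}g_0=(1+t)(1+2t+4t^2+4t^3+2t^4+t^5)$, which gives the characteristic numbers of conics.
\end{ex}

\subsection{A formula for all characteristic numbers}
An ordered partition $\II=(I_1,\dots,I_\ell)$ of $[n]$ into nonempty sets determines the cuts $j_b=|I_1|+\dots+|I_b|$ for $b<\ell$. Let $\mathrm{inv}(\II)$ be the number of pairs $i<i'$ with $i$ in an earlier set than $i'$, and put
\[
\psi(\II)=(-1)^{\mathrm{inv}(\II)}\,\psi_{I_1}\cdots\psi_{I_\ell}.
\]

\begin{cor}\label{cor:strata}
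For positive integers $w_1,\dots,w_\ell$, the number $\int_{\GM}S_J\prod_b\alpha_b^{w_b-1}$ is the sum of $\psi(\II)$ over the ordered partitions with cuts $J$ and $w(I_b)=w_b$ for all $b$.
\end{cor}
\begin{proof}
In Proposition \ref{prop:laplace} put $z_b=0$ and let $v_b\to0$. Take the Laplace expansion of the determinant $\Delta$ along the blocks of rows, and apply \eqref{eq:psiint}. Then compare the coefficients of $\prod_bu_b^{w_b}$.
\end{proof}

It remains to write an arbitrary monomial in terms of the classes in Corollary \ref{cor:strata}. This is a purely algebraic matter.

\begin{lemma}\label{lem:telescope}
Let $c\in\ZZ_{\geq0}^n$ and $C_j=c_1+\dots+c_j$. In $\ZZ[x_1,\dots,x_n]$ we have
\[
x^c=\sum_J\ \prod_{j\in J}(x_{j+1}-x_j)\ \sum_{w}\ \prod_{b=1}^\ell x_{j_{b-1}+1}^{w_b-1}.
\]
The inner sum is over positive integers $w_1,\dots,w_\ell$ with total $C_n+1$ such that $w_1+\dots+w_b>C_{j_b}$ for all $b<\ell$.
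\end{lemma}
\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Let $H_j=x_1^{c_1}\cdots x_j^{c_j}x_{j+1}^{C_n-C_j}$ for $0\leq j<n$. Then $H_{n-1}=x^c$, and $H_0$ is the term with $J=\emptyset$. Moreover,
\[
H_j-H_{j-1}=(x_{j+1}-x_j)\sum_{w=1}^{C_n-C_j}x_{j+1}^{w-1}\cdot x_1^{c_1}\cdots x_{j-1}^{c_{j-1}}x_j^{C_n-C_{j-1}-w}.
\]
Apply the inductive hypothesis to the monomials in $x_1,\dots,x_j$, which have degree $C_n-w$. The condition $w\leq C_n-C_j$ is equivalent to $C_n+1-w>C_j$. So we obtain exactly the terms with $\max J=j$, where $w_\ell=w$.
\end{proof}

Put $X_i=x_1+\dots+x_i$ and $F_\mm=\prod_iX_i^{m_i}$. The coefficient of a monomial $x^c$ of degree $N$ in $F_\mm$ is
\begin{equation}\label{eq:coef}
\prod_{i=1}^n\binom{m_i+\dots+m_n-c_{i+1}-\dots-c_n}{c_i}.
\end{equation}
We call $x^c$ \emph{admissible} for $\II$ if $C_{j_b}<w(I_1\cup\dots\cup I_b)$ for all $b<\ell$. Let $\mu_\mm(\II)$ be the sum of the coefficients \eqref{eq:coef} of the admissible monomials.

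\begin{thm}\label{thm:formula}
For every $\mm$ we have
\[
\nu(\mm)=\sum_{\II=(I_1,\dots,I_\ell)}(-1)^{\ell-1}\,\mu_\mm(\II)\,\psi(\II),
\]
where the sum is over all ordered partitions of $[n]$.
\end{thm}
\begin{proof}
By definition $\nu(\mm)=\int_{\GM}F_\mm(\xi_1,\dots,\xi_n)$. Apply Lemma \ref{lem:telescope} to each monomial of $F_\mm$, and then Corollary \ref{cor:strata}. The condition on the total of the $w_b$ is automatic, because $w([n])=N+1$.
\end{proof}

This is a counterpart for complete quadrics of Postnikov's formula for the volume of a permutohedron in terms of descent sets \cite[Section 3]{Po}.

\begin{ex}
We count the quadric surfaces tangent to nine lines, so $F_\mm=(x_1+x_2)^9$. The trivial partition contributes $2^9$. No monomial is admissible if there is a cut at $2$ or $3$. For $I_1=\{3\},\{2\},\{1\},\{0\}$ and $\ell=2$, the values of $\mu_\mm$ are $130,46,10,1$, and those of $\psi$ are $8,-16,12,-4$. We recover Schubert's number $512-1040+736-120+4=92$.
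\end{ex}

\section{Characteristic numbers modulo a prime}\label{sec:hard}
The goal of this section is the following result.

\begin{thm}\label{thm:hard}
For every $\epsilon>0$, computing $\nu(\mm)$ on inputs with $k(\mm)\leq n^\epsilon$ is $\shP$-hard.
\end{thm}

We reduce from counting perfect matchings in bipartite graphs, which is $\shP$-complete by Valiant's theorem \cite{Va}. The strategy of building one instance for each of many primes is familiar from work on linear extensions \cite{BW,DiP}.

\subsection{A signed count of permutations}
Let $\sigma=(\sigma_1,\dots,\sigma_K)$ run over the orderings of $[K]$. We give the decreasing ordering the sign $+1$, so that $\prod_{i<j}(t_i-t_j)=\sum_\sigma\sgn(\sigma)t^\sigma$.

\begin{defi}
For $E=(E_1,\dots,E_{K-1})\in\{0,\dots,K^2\}^{K-1}$, let $R(E)$ be the sum of $\sgn\sigma$ over the orderings such that
\begin{equation}\label{eq:R}
\sum_{i=1}^b(K-i-\sigma_i)\leq E_b\qquad\text{for }1\leq b<K.
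\end{equation}
\end{defi}

\begin{prop}\label{prop:R}
Computing $R(E)$ is $\shP$-hard.
\end{prop}
\begin{proof}
\emph{Step 1: a more flexible problem.} Divide the positions $1,\dots,K$ into consecutive runs. For each run, prescribe the sum of its entries and a lower bound for each proper initial sum. We claim that the signed count of the orderings obeying these conditions reduces to $R$.

Let $H$ be the product of the differences $t_i-t_j$ over all $i<j$ that are not neighbours in a common run. Write $H$ as the Vandermonde product divided by the missing factors, and expand
\[
(t_i-t_{i+1})^{-1}=\sum_{l\geq0}t_{i+1}^l\,t_i^{-l-1}.
\]
An ordering $\sigma$ contributes $\sgn\sigma$ to the coefficient of $t^c$ exactly when, in every run, the numbers $\sigma_i-c_i-1$ have nonnegative proper initial sums and total $-1$. Hence our signed count is a coefficient of $H$.

For a single run, $H=\prod_{j>i+1}(t_i-t_j)$. If $c\geq0$ has the right degree, the coefficient of $t^c$ is $R(E)$ with $E_b=\sum_{i\leq b}(K-i-1-c_i)$, or zero if some $E_b$ is negative. For several runs, insert a new variable between any two consecutive runs, and form the single-run polynomial in all the variables. Taking its leading coefficient in each new variable in turn leaves $\pm H$. This proves the claim.

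\emph{Step 2: perfect matchings.} Consider a bipartite graph with $d$ vertices on each side and no isolated vertex. Number its edges $0,\dots,q-1$, and let $K=(d+1)q$. To the edge $e$ attach the two values $(d+1)e$ and $(d+1)e+1$. For every other element of $[K]$ create a run of length one, with that element as its prescribed sum.

For a vertex with edges $e_1>\dots>e_r$ create a run of length $r$. For $l<r$, bound its $l$-th initial sum below by $(d+1)(e_1+\dots+e_l)$. Prescribe its total to be $(d+1)(e_1+\dots+e_r)+\theta$, where $\theta=1$ for a left vertex and $\theta=r-1$ for a right vertex.

Suppose that an ordering obeys the conditions, and that the entries of this run are attached to the edges $e_1',\dots,e_r'$. As $r\leq d$, we get $\sum_{i\leq l}e_i'\geq\sum_{i\leq l}e_i$ for all $l\leq r$. Summation by parts gives $\sum_ie_ie'_i\geq\sum_ie_i^2$. Now add over all vertices. Every edge occurs twice among the $e_i$ and twice among the $e_i'$, so
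\[
\sum(e_i-e_i')^2=2\sum e_i^2-2\sum e_ie_i'\leq0.
\]
Thus $e'_i=e_i$ everywhere.

The ordering is therefore determined by the set of edges whose larger value goes to the left endpoint. The prescribed totals say precisely that this set is a perfect matching. Every such ordering is obtained by $d$ transpositions from the one in which all larger values go to the right. So all of them have the same sign, and the absolute value of the signed count is the number of perfect matchings.
\end{proof}

\begin{rem}
The polynomial $\prod_{j>i+1}(t_i-t_j)$ represents the class of the permutohedral variety in the flag variety \cite{AnT}. The last sign argument is the usual one for orientations of bipartite graphs \cite{AlT}.
\end{rem}

\subsection{Lascoux coefficients modulo $p$}
Fix a prime $p=2h+1$. All congruences below are modulo $p$. Put
\[
A_{ij}=2^{-i-j}\psi_{ij},\qquad B_{ij}=2^{-i-j}\binom{i+j}{i}.
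\]
Multiplying \eqref{eq:gf} by $1-2s$ gives $(1-2t)^{-1}-(1-s-t)^{-1}$. It follows that
\begin{equation}\label{eq:AB}
A_{ij}=1-\sum_{l=0}^iB_{lj}.
\end{equation}

\begin{lemma}\label{lem:lucas}
Let $0\leq i,j<p$.
\begin{enumerate}[leftmargin=*]
\item If $i+j\geq p-1$, then $A_{ij}\equiv0$. If $i+j=p-2$, then $A_{ij}\not\equiv0$.
\item For all $d,e\geq0$ we have $A_{dp+i,\,ep+j}\equiv A_{de}+B_{de}A_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq l<p$ we have $\binom{l+j}{l}\equiv(-1)^l\binom{p-1-j}{l}$. Hence $B_{lj}\equiv0$ exactly when $l>p-1-j$, and
\[
\sum_{l=0}^{p-1}B_{lj}\equiv2^{-j}\left(1-\tfrac12\right)^{p-1-j}\equiv1.
\]
By \eqref{eq:AB} we get $A_{ij}\equiv\sum_{i<l\leq p-1-j}B_{lj}$, which proves (1).

The theorems of Lucas and Fermat give $B_{dp+l,\,ep+j}\equiv B_{de}B_{lj}$; both sides vanish if $l+j\geq p$. Grouping the terms of \eqref{eq:AB} by $p$ at a time, we obtain
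\[
1-A_{dp+i,\,ep+j}\equiv\sum_{l<d}B_{le}+B_{de}(1-A_{ij})=1-A_{de}-B_{de}A_{ij}.\qedhere
\]
\end{proof}

Let $U=\{0,\dots,h-1\}$ and $W=\{h,\dots,p-2\}$. By part (1), modulo $p$ the submatrix $A_{W,W}$ vanishes, while $A_{W,U}$ is antitriangular and invertible. Let $\mathbf 1_x$, for $x\in W$, be the standard basis of $\FF_p^W$.

\begin{lemma}\label{lem:block}
Assume that $\binom{2d+2}{d+1}\not\equiv0$. Let $X$ and $Y$ be lists, each consisting of distinct elements of $W$, with total length $h+1$. Let $\Pi(X,Y)\in\FF_p$ be the Pfaffian of the principal submatrix of $A$ on the list of $p+1$ indices
\[
dp+X,\quad(d+1)p+Y,\quad dp+p-1,\quad(d+1)p+U.
\]
Then $\Pi(X,Y)\neq0$ if and only if $X\cup Y=W$. For every permutation $\pi$ of $W$ we have $\Pi(\pi X,\pi Y)=\sgn(\pi)\,\Pi(X,Y)$.
\end{lemma}
\begin{proof}
Let $\tau=B_{d+1,d+1}=B_{d,d+1}\not\equiv0$. By \eqref{eq:AB} and $A_{d+1,d+1}=0$ we also have $A_{d,d+1}=\tau$.

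By Lemma \ref{lem:lucas}, the row of $o=dp+p-1$ has entries $0$ in the columns of $X$, and $\tau$ in those of $Y$ and $U$. Subtract the row and the column of $o$ from the rows and columns of $X$. By Lemma \ref{lem:lucas} again, the principal submatrix on the first $h+1$ indices becomes zero. The other $h+1$ entries of these rows are now
\[
(0,\ \tau A_{x,U})\ \text{ for }x\in X,\qquad(-\tau,\ \tau A_{y,U})\ \text{ for }y\in Y.
\]
Therefore
\[
\Pi(X,Y)=\pm\,\tau^{h+1}\det(A_{W,U})\det\Gamma,
\]
where the sign depends only on $p$, and $\Gamma$ has rows $(0,\mathbf 1_x)$ for $x\in X$ and $(1,\mathbf 1_y)$ for $y\in Y$.

If $X\cup Y\neq W$, then $\Gamma$ has a zero column. Otherwise $X$ and $Y$ share one element, so the row span of $\Gamma$ contains $(1,0)$ and hence is the whole space. Finally, $\pi$ permutes the columns of $\Gamma$.
\end{proof}

\subsection{Using complete quadrics for counting}
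Fix an integer $s\geq1$. Let $E\in\{0,\dots,K^2\}^{K-1}$, and let $p=2h+1>6K^2$ be a prime. We construct a characteristic number from these data. Put
\[
r=h+K+K^2,\qquad n=(p^s+K)p+r.
\]
For $0\leq b\leq K$ put $q_b=b(p+1)$ and $d_b=p^s+K-b$, so that
\begin{equation}\label{eq:size}
n-q_b=d_bp+r-b>4p.
\end{equation}
Set also $q_{K+1}=n$, $E_0=-1$ and $E_K=E_{K+1}=0$. For $1\leq b\leq K+1$ let
\[
t_b=E_{b-1}-E_b+\sum_{q_{b-1}<i\leq q_b}(n+1-i).
\]
Then $\sum_bt_b=N$, and $t_b\geq2p^2$ by \eqref{eq:size}. Hence we can write
\[
t_b=(p-1)\kappa_b+p\,\delta_b\qquad\text{with integers }p\leq\kappa_b<2p\text{ and }\delta_b\geq0.
\]
Define $\mm$ by
\begin{equation}\label{eq:F}
F_\mm=\prod_{b=1}^{K+1}X_{q_{b-1}+1}^{p\delta_b}\bigl(X_{q_{b-1}+1}X_{q_{b-1}+2}\cdots X_{q_{b-1}+p-1}\bigr)^{\kappa_b}.
\end{equation}
Let $\II^0$ be the ordered partition into the intervals $I^0_b=[n-q_{b-1}]\setminus[n-q_b]$, for $1\leq b\leq K+1$.

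\begin{prop}\label{prop:cong}
We have $\psi(\II^0)\not\equiv0$ and
\[
\nu(\mm)\equiv(-1)^{K+\sum_b\kappa_b}\,\psi(\II^0)\,R(E)\pmod p.
\]
\end{prop}
\begin{proof}
We evaluate the sum in Theorem \ref{thm:formula}. For a finite set $T\subset\ZZ_{\geq0}$ let $\exc(T)=w(T)-\binom{|T|+1}{2}\geq0$. Let $j$ be a cut of $\II$, and let $T$ be the union of the sets after this cut. The admissibility condition at $j$ can be rewritten as
\begin{equation}\label{eq:adm}
(C_j-m_1-\dots-m_j)+\exc(T)\leq\eta_j,\qquad\text{where }\eta_j=\sum_{i=j+1}^n\bigl(m_i-(n+1-i)\bigr).
\end{equation}
For a monomial of $F_\mm$, the first bracket is the degree in $x_1,\dots,x_j$ contributed by the factors $X_i$ with $i>j$. In particular it is nonnegative. By construction $\eta_{q_b}=E_b$.

\emph{Step 1: only $q_1,\dots,q_K$ can be cuts.} If $q_{b-1}<j<q_b$, then
\[
\eta_j=E_b+\sum_{j<i\leq q_b}\bigl(m_i-(n+1-i)\bigr).
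\]
In this sum $m_i<2p$, and $m_i=0$ for $i\geq q_{b-1}+p$. For $b\leq K$ every summand is less than $-2p$, by \eqref{eq:size}. For $b=K+1$ every summand is negative and $E_b=0$. In both cases $\eta_j<0$, so $\mu_\mm(\II)=0$ whenever $j$ is a cut of $\II$.

\emph{Step 2: modulo $p$, all of them must be cuts.} Admissibility involves only the degrees $C_j$ at the cuts. To compute $\mu_\mm(\II)$ we may therefore identify all variables within each block. By \eqref{eq:adm} and $p-1>K^2$, we may also discard every term in which, for some cut $j$, the factors $X_i$ with $i>j$ contribute a multiple of $X_j^{p-1}$.

Suppose that $q_b$ is the first of $q_1,\dots,q_K$ that is not a cut. Let $j=q_{b-1}$ and $i=j+2p=q_b+p-1$. The positions $j+1,\dots,i$ lie in one block, so $X_i\equiv X_j$ after the identification. Further, $m_i=\kappa_{b+1}\geq p$. Either $j=0$ and $X_j=0$, or $j$ is a cut and all terms are discarded. Thus $\mu_\mm(\II)\equiv0$.

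Now let the cuts be exactly $q_1,\dots,q_K$. Write $y_b$ for the variable of the $b$-th block and $X=X_{q_{b-1}}$. The $b$-th factor of \eqref{eq:F} becomes
\[
(X+y_b)^{p\delta_b}\prod_{u=1}^{p-1}(X+uy_b)^{\kappa_b}\equiv(X^p+y_b^p)^{\delta_b}(X^{p-1}-y_b^{p-1})^{\kappa_b}.
\]
Only its term $(-1)^{\kappa_b}y_b^{t_b}$ survives. Putting $T_b=I_{b+1}\cup\dots\cup I_{K+1}$, we obtain
\begin{equation}\label{eq:mid}
\nu(\mm)\equiv(-1)^{K+\sum_b\kappa_b}\sum_{\II}\psi(\II),
\end{equation}
where $\II$ has cuts $q_1,\dots,q_K$ and satisfies $\exc(T_b)\leq E_b$ for $1\leq b\leq K$.

\emph{Step 3: the nonzero terms correspond to orderings.} Let $T=\{i_0<i_1<\cdots\}$ with $\exc(T)\leq K^2$. The numbers $i_l-l$ are nonnegative and nondecreasing, and their sum is $\exc(T)$. Hence $[\,|T|-K^2]\subset T\subset[\,|T|+K^2]$. We have $r-K-K^2=h$ and $r+K^2\leq p-1$, so \eqref{eq:size} gives
\[
T_b=[d_bp+h]\cup(d_bp+Z_b)\qquad\text{with }Z_b\subset W,\quad|Z_b|=r-b-h.
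\]
Here $Z_0=\{h,\dots,r-1\}$, and $Z_K=\{h,\dots,r-K-1\}$ because $E_K=0$. For $1\leq b\leq K$ and $d=d_b$, the set $I_b=T_{b-1}\setminus T_b$ consists of
\[
dp+(W\setminus Z_b),\quad(d+1)p+Z_{b-1},\quad dp+p-1,\quad(d+1)p+U.
\]
We have $d+1=p^s+i$ with $1\leq i\leq K$, so $\binom{2d+2}{d+1}\equiv2\binom{2i}{i}\not\equiv0$ by Lucas' theorem. Lemma \ref{lem:block} shows that $\psi_{I_b}\not\equiv0$ if and only if $Z_b\subset Z_{b-1}$.

The last set is always $I_{K+1}=[n-q_K]$. Its Lascoux coefficient is $1$: indeed $\psi_{[n]}=\int_{\GM}L_1^N=1$ for every $n$, by Corollary \ref{cor:strata}. In particular $\psi(\II^0)\not\equiv0$.

So the nonzero terms of \eqref{eq:mid} come from chains $Z_0\supset\dots\supset Z_K$. Such chains correspond bijectively to the orderings $\sigma$ of $[K]$, through $Z_{b-1}\setminus Z_b=\{r-K+\sigma_b\}$. Each defines an ordered partition $\II^\sigma$, and the decreasing ordering gives $\II^0$. Since
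\[
\exc(T_b)=\sum_{i\leq b}(K-i-\sigma_i),
\]
the conditions in \eqref{eq:mid} are exactly \eqref{eq:R}.

\emph{Step 4: the signs.} It remains to prove that $\psi(\II^\sigma)\equiv\sgn(\sigma)\,\psi(\II^0)$. Note that $\psi(\II)$ may be computed from any listing of the sets $I_b$. Up to a sign depending only on their sizes, it is the sign of the concatenated list times the product of the Pfaffians on the separate lists.

Let $\pi$ be the permutation of $W$ that sends $r-b$ to $r-K+\sigma_b$ for $1\leq b\leq K$ and fixes the other elements. Then $\sgn\pi=\sgn\sigma$. Let $\tilde\pi$ be the permutation of $[n]$ that sends $d_bp+x$ to $d_bp+\pi(x)$ for $0\leq b\leq K$ and $r-K\leq x<r$, and fixes everything else. It carries $\II^0$ to $\II^\sigma$ and fixes $I_{K+1}$ pointwise.

List $I_1^0,\dots,I_K^0$ as in Lemma \ref{lem:block} and apply $\tilde\pi$. The sign of the concatenated list is multiplied by $\sgn\tilde\pi=(\sgn\sigma)^{K+1}$. By Lemma \ref{lem:block}, each of the $K$ Pfaffians of $A$ is multiplied by $\sgn\sigma$ modulo $p$. Passing from $A$ to $(\psi_{ij})$ introduces a total factor $2^{\sum_{i\notin I_{K+1}}i}$, which does not depend on $\sigma$. The ratio is thus $(\sgn\sigma)^{2K+1}=\sgn\sigma$.
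\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Fix $s\geq2/\epsilon$. In the construction above $k(\mm)=(K+1)(p-1)<p^2$ and $n>p^{s+1}$, so $k(\mm)\leq n^\epsilon$.

Given $E$, perform the construction for the first $K$ primes greater than $6K^2$. By Chebyshev's estimates these primes, and hence the numbers $n$, are bounded by a polynomial in $K$. The integer $\psi(\II^0)$ is a product of Pfaffians and can be computed in polynomial time. By Proposition \ref{prop:cong}, one value of $\nu$ then determines $R(E)$ modulo $p$.

We have $|R(E)|\leq K!$, and the product of our primes exceeds $2\cdot K!$. So the Chinese remainder theorem recovers $R(E)$, and Proposition \ref{prop:R} finishes the proof.
\end{proof}

\section{Algorithms and conclusions}\label{sec:alg}
We now turn the formulas of Section \ref{sec:pf} into algorithms. Recall that the Pfaffian of a rational matrix can be computed in polynomial time by elimination.

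\begin{thm}\label{thm:MLtime}
All the numbers $\phi(n,a)$ with given $n$ can be computed in time polynomial in $n$, using $O(n^5)$ arithmetic operations. A single number $\phi(n,a)$, with $1\leq a\leq N+1$, can be computed in time polynomial in $\log n+\log\phi(n,a)$.
\end{thm}
\begin{proof}
For the first claim, evaluate the Pfaffian of Corollary \ref{cor:ML} at $t=0,1,\dots,N+1$ and interpolate. Each evaluation takes $O(n^3)$ operations.

For the second, we may assume by symmetry that $a\leq(N+2)/2$. The polynomial $\phi(\cdot,a)$ of Theorem \ref{thm:known}(2) has degree less than $a$, by the B\'ezout bound. We compute its values at $1,\dots,a$ by the first claim, interpolate, and evaluate at $n$. This takes time polynomial in $a+\log n$.

It remains to bound $a$. Let $b=\min(a,n)$, so that $a\leq b^2$. Monotonicity and the term $I=\{b-1\}$ in Theorem \ref{thm:known}(1) give
\[
n\,\phi(n,a)\geq n\,\phi(n,b)\geq2^{b-1}.
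\]
Hence $a\leq(1+\log_2n+\log_2\phi(n,a))^2$.
\end{proof}

\begin{thm}\label{thm:alg}
The characteristic number $\nu(\mm)$ can be computed:
\begin{enumerate}[leftmargin=*]
\item in time $n^{O(k)}$, where $k=k(\mm)$;
\item in time $3^nn^{O(1)}$;
\item in polynomial time with an oracle for the permanent.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Fix $i$ and let $H_j=L_j+(i-j)\xi_{j+1}$ for $0\leq j<i$. Then $H_0=i\xi_1$ and $H_{i-1}=L_i$. For $1\leq j<i$ we have $H_{j-1}=L_j+(i-j)\xi_j$, so $H_{j-1}-H_j=(i-j)S_j$. Therefore
\[
L_i^{m_i}=(i\xi_1)^{m_i}-\sum_{j=1}^{i-1}(i-j)\,S_j\sum_{l=0}^{m_i-1}H_{j-1}^l\,H_j^{m_i-1-l}.
\]
The $j$-th summand is $S_j$ times a polynomial in $L_j,\xi_j,\xi_{j+1}$.

Multiply these identities over the $k$ indices with $m_i>0$. If a factor $S_j$ is repeated, write its extra copies as $\xi_j-\xi_{j+1}$. We obtain at most $n^k$ terms. Each is a class $S_J$ with $|J|\leq k$, times a polynomial of degree at most $N$ in the classes $\alpha_b,\beta_b,\gamma_b$ of $J$. These polynomials can be expanded in time $n^{O(k)}$.

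Up to factorials, the intersection numbers of $S_J$ with the monomials in $\alpha_b,\beta_b,\gamma_b$ are the coefficients of $G_J/\prod_b(u_b-v_b)$. The Pfaffian in Theorem \ref{thm:master} is a polynomial of degree $O(n^2)$ in at most $4k+4$ variables. We find it by interpolation on an integer grid with $n^{O(k)}$ points.

(2) We sum the formula of Theorem \ref{thm:formula} by dynamic programming, choosing the sets in the order $I_\ell,I_{\ell-1},\dots,I_1$. A state is a pair $(T,C)$, where $T$ is the union of the sets chosen so far and $C\leq N$ is the sum of the last $|T|$ exponents $c_i$. For $T\neq[n]$, admissibility at the corresponding cut reads $w(T)\leq C$.

Consider a step from $(T,C)$ to $(T\cup I,C')$. Its weight is the product of $\psi_I$, a sign determined by $I$ and $T$, and the sum, over the $|I|$ new exponents with total $C'-C$, of the product of their factors in \eqref{eq:coef}. The $i$-th factor depends only on $c_i$ and $c_{i+1}+\dots+c_n$. So this weight can be computed in polynomial time, one position after another. There are at most $3^n$ pairs of disjoint sets $T,I$.

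(3) Theorem \ref{thm:formula} presents $\nu(\mm)$ as a sum, over pairs $(\II,c)$ of polynomial size, of integers computable in polynomial time. Separating the positive and the negative terms writes $\nu$ as a difference of two $\shP$ functions. Both reduce to the permanent \cite{Va}.
\end{proof}

Theorems \ref{thm:hard} and \ref{thm:alg} determine the complexity of the characteristic numbers up to polynomial-time reductions. Our general formula has signs, and we have not shown that $\nu$ itself lies in $\shP$. We also do not know whether the exponent in Theorem \ref{thm:alg}(1) must grow with $k$.

\begin{question}
Is there a positive rule that places $\nu$ in $\shP$? Can $\nu(\mm)$ be computed in time $f(k(\mm))\,n^{O(1)}$ for some function $f$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AlT} N. Alon and M. Tarsi, \emph{Colorings and orientations of graphs}, Combinatorica 12 (1992), 125--134.
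\bibitem{AnT} D. Anderson and J. Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra 323 (2010), 2605--2623.
\bibitem{BR} H.-C. Graf von Bothmer and K. Ranestad, \emph{A general formula for the algebraic degree in semidefinite programming}, Bull. Lond. Math. Soc. 41 (2009), 193--197.
\bibitem{BW} G. Brightwell and P. Winkler, \emph{Counting linear extensions}, Order 8 (1991), 225--242.
\bibitem{Br} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989), 397--424.
\bibitem{dB} N. G. de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. 19 (1955), 133--151.
\bibitem{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, in: Invariant theory, Lecture Notes in Math. 996, Springer, 1983, 1--44.
\bibitem{DMS} R. A. Dinu, M. Micha{\l}ek and T. Seynnaeve, \emph{Applications of intersection theory: from maximum likelihood to chromatic polynomials}, arXiv:2111.02057.
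\bibitem{DiP} S. Dittmer and I. Pak, \emph{Counting linear extensions of restricted posets}, Electron. J. Combin. 27 (2020).
\bibitem{LLT} D. Laksov, A. Lascoux and A. Thorup, \emph{On Giambelli's theorem on complete correlations}, Acta Math. 162 (1989), 143--199.
\bibitem{LMW} G. Liu, M. Micha{\l}ek and J. Weigert, \emph{Mixed Eulerian numbers and beyond}, arXiv:2502.04980.
\bibitem{MMMSV} L. Manivel, M. Micha{\l}ek, L. Monin, T. Seynnaeve and M. Vodi\v{c}ka, \emph{Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming}, J. Eur. Math. Soc. 26 (2024); arXiv:2011.08791.
\bibitem{MMW} M. Micha{\l}ek, L. Monin and J. A. Wi\'sniewski, \emph{Maximum likelihood degree, complete quadrics, and $\CC^*$-action}, SIAM J. Appl. Algebra Geom. 5 (2021), 60--85; arXiv:2004.07735.
\bibitem{Na} H. Narayanan, \emph{On the complexity of computing Kostka numbers and Littlewood--Richardson coefficients}, J. Algebraic Combin. 24 (2006), 347--354.
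\bibitem{Po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.
\bibitem{Pr} P. Pragacz, \emph{Enumerative geometry of degeneracy loci}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 413--454.
\bibitem{Sch} H. Schubert, \emph{Kalk\"ul der abz\"ahlenden Geometrie}, Teubner, 1879.
\bibitem{Sand} \emph{A Schubert sandwich: $\shP$-hardness and conditional completeness}, arXiv:2612.11453.
\bibitem{St} J. R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. 83 (1990), 96--131.
\bibitem{SU} B. Sturmfels and C. Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638.
\bibitem{Va} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.
\end{thebibliography}
\end{document}
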